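\documentclass[a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pairing}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title{Gauss--Manin monodromy for cocycle deformations by reduction to traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yamashita's formula for the monodromy of the Gauss--Manin connection when a group-graded algebra is twisted by the exponential of a $2$-cocycle. The connection form and the cup product with the cocycle are both stable operations on cyclic cohomology. By dimension shifting, such an operation is determined by its value on the standard trace, and there the two agree by inspection.
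\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the variation of cyclic cohomology classes under a twist of the product. We start from an algebra $A$ graded by a discrete group $\Gamma$ and a real $2$-cocycle $\omega_0$ on $\Gamma$. Multiplying the product of homogeneous elements by $e^{it\omega_0}$ gives a family of algebras $A_t$.

For $A = \C[\Z^2]$ these are the noncommutative tori, where the range of the trace on the $K_0$-group of the C$^*$-completion moves linearly with $t$. Elliott~\cite{Ell} treated $\Z^n$, and Mathai~\cite{Mat} a large class of other groups. Their formulas involve the exponential of the cocycle.

Yamashita~\cite{Yam} explained this exponential through Getzler's Gauss--Manin connection~\cite{Get}. An invariant cyclic cocycle $\phi$ on $A$ has a canonical deformation $\phi^{(t)}$ on $A_t$. His main theorem~\cite[Theorem~1]{Yam} says that, if $H^*(\Gamma)$ vanishes in high degrees, then $\phi^{(t)} \cdot e^{it[\omega_0]}$ has constant pairing with every flat family of periodic cyclic homology classes. The dot is the cup product action of group cohomology (see also~\cite{Ji}). Yashinski~\cite{Yas} integrated the connection for noncommutative tori independently.

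The proof in~\cite{Yam} has two main parts. The first identifies the connection form with the action of $\omega_0$, by constructing a cocycle on a product complex and computing its image under the shuffle and cyclic shuffle maps. The second shows that Karoubi's embedding of group cohomology into cyclic cohomology is multiplicative, using the Kan--Thurston theorem and a comparison with the product in Hochschild cohomology. Chakraborty and Yamashita~\cite{CY} later extended the result to cocycles supported on other torsion conjugacy classes. They compare the connection form with the cup product up to chain homotopy, and they take the multiplicativity from~\cite{Yam}.

We give a proof of Yamashita's theorem (Theorem~\ref{thm:main}) in which both parts follow from one elementary fact: a natural operation which commutes with connecting homomorphisms is determined in degree zero. To use it we pass from graded algebras to graded cyclic modules. These form an abelian category, in which every class of degree zero is a pullback of the standard trace $\tau$. It then suffices to evaluate the connection form on $\tau$, and the result is visibly $\omega_0$. No shuffle is computed, no homotopy is constructed, and the Kan--Thurston theorem is not needed. Apart from textbook facts, we quote only the two results needed to state the theorem: the existence of the connection and that of the cup product.

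The uniqueness principle is Grothendieck's~\cite{Gro}, and it applies to cyclic cohomology because of Connes' description of the latter as a derived functor~\cite{Con}. The closest precedent for our use of it is Kaygun's comparison of pairings in Hopf-cyclic cohomology by reduction to degree zero~\cite{Kay}; see also the treatment of products by acyclic models in~\cite{HJ}. The operator $K$ of Section~\ref{sec:deform} appears for algebras, up to sign, in~\cite{Yam}, and so does the concluding differentiation. What we add is the observation that $K$ falls under the uniqueness principle.

\section{Preliminaries}

We put $I = [-1,1]$ and $i = \sqrt{-1}$. Vector spaces are over $\C$, algebras are unital, and $V'$ is the dual of $V$. We fix a discrete group $\Gamma$ and write $H^*(\Gamma)$ for $H^*(\Gamma;\C)$.

\subsection{Cyclic modules}

A \emph{cyclic module} $M$ is a contravariant functor from the cyclic category $\Lambda$ to vector spaces. Its structure maps, the \emph{cyclic operators}, are generated by the faces $d_j$, the degeneracies $s_j$, and the unsigned rotation $r$. The quotient $\bar M_n$ of $M_n$ by the degenerate elements carries the operators
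\[
b = \sum_{j=0}^n (-1)^j d_j, \qquad B = \sum_{j=0}^n (-1)^{nj} s r^j, \qquad \text{where } s = r s_n .
\]
The cyclic cohomology $\HC^*(M)$ is the cohomology of
\[
\cB^n(M) = \bar M_n' \oplus \bar M_{n-2}' \oplus \cdots, \qquad \phi \mapsto \phi \circ (b-B).
\]
Its limit along the inclusions $\cB^n \subset \cB^{n+2}$ is $\HP^*(M)$. This pairs with $\HP_*(M)$, the homology of $(\prod_n \bar M_n, b-B)$. We use three standard facts~\cite[Sections~1.6, 2.1, 2.5, 6.1]{Lod}.
\begin{itemize}
\item[(F1)] Every morphism $[p] \to [n]$ of $\Lambda$ is uniquely an automorphism of $[p]$ followed by a monotone map $f \colon [p] \to [n]$. The corresponding operator is $r^k f^*$, with $0 \le k \le p$.
\item[(F2)] The space $\bar M_n$ is naturally a direct summand of $M_n$. Hence $M \mapsto \bar M_n$ is exact.
\item[(F3)] The dual of Connes' complex $\bigl(M_n / (1-(-1)^n r)M_n,\, b\bigr)$ also computes $\HC^*(M)$.
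\end{itemize}

\begin{example}
An algebra $A$ gives the cyclic module $C_n(A) = A^{\otimes n+1}$. The faces multiply cyclically adjacent entries, the degeneracies insert $1$, $r$ moves the last entry to the front, and $s$ puts $1$ in front.
\end{example}

\begin{example}
The sets $X_n = \{(g_0,\dots,g_n) \in \Gamma^{n+1} \mid g_0 \cdots g_n = e\}$ form a cyclic set $X$, the nerve of $\Gamma$. Its linear span $\C[X]$ is a direct summand of $C(\C[\Gamma])$. The \emph{standard trace} $\tau \in \HC^0(\C[X])$ takes the value $1$ on the only point of $X_0$.
\end{example}

A \emph{graded cyclic module} is a cyclic module with decompositions $M_n = \bigoplus_{x \in X_n} M_x$ such that each cyclic operator $f$ maps $M_x$ into $M_{f(x)}$. With the morphisms which preserve the decompositions, these form an abelian category.

Let $A = \bigoplus_g A_g$ be a $\Gamma$-graded algebra, so that $1 \in A_e$ and $A_g A_h \subset A_{gh}$. The spaces $A_{g_0} \otimes \cdots \otimes A_{g_n}$ with $g_0 \cdots g_n = e$ form a graded cyclic module $C(A)_e$. Those with $g_0 \cdots g_n \neq e$ span a complementary cyclic submodule of $C(A)$. A cyclic cocycle on $A$ is \emph{invariant} if it vanishes on this complement. Its class then lies in the summand $\HC^*(C(A)_e)$ of $\HC^*(A)$.

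\subsection{Cup product}

For cyclic modules $M$ and $N$, let $M \times N$ be their degreewise tensor product. Let $\cB^*(M \otimes N)$ be formed as above from the tensor product of the mixed complexes $\bar M$ and $\bar N$. The cyclic Eilenberg--Zilber theorem (\cite[Section~4.3]{Lod}, \cite{HJ}) provides a natural quasi-isomorphism
\[
\Sh^* \colon \cB^*(M \times N) \to \cB^*(M \otimes N),
\]
which is the identity when one factor is the constant module $\C$. We need no other property of it. The cup product is $\phi \cup y = (\Sh^*)^{-1}[\phi \otimes y]$, where $(\phi \otimes y)(m \otimes m') = \phi(m) y(m')$.

A graded cyclic module has the coaction $\alpha \colon M \to M \times \C[X]$ which sends $m \in M_x$ to $m \otimes x$. We put
\[
\phi \cdot y = \alpha^*(\phi \cup y) \qquad \bigl(\phi \in \HC^*(M),\ y \in \HC^*(\C[X])\bigr).
\]
For $M = C(A)_e$ this is, by naturality, the action on invariant classes defined in~\cite{Yam} from the coaction $A \to A \otimes \C[\Gamma]$. The trace $\tau$ is the pullback of $1 \in \HC^0(\C)$ by the augmentation $\epsilon \colon \C[X] \to \C$, and $(\epsilon \times \mathrm{id})\alpha = \mathrm{id}$ on $\C[X]$. Therefore
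\begin{equation}
\label{eq:unit}
\tau \cdot y = y .
\end{equation}

\subsection{Group cocycles}
\label{sec:group}

We recall Karoubi's map~\cite{Kar}, allowing coefficients. The sets $\Gamma^{n+1}$ form a cyclic set under deletion, repetition and rotation of entries. Left translation is a free action on it, and the quotient is identified with $X$ by
\[
(h_0,\dots,h_n) \mapsto (h_n^{-1}h_0,\ h_0^{-1}h_1,\ \dots,\ h_{n-1}^{-1}h_n).
\]
Thus the coinvariants $E(V)_n = (\C[\Gamma^{n+1}] \otimes V)_\Gamma$ define an exact functor $E$ from $\C[\Gamma]$-modules to graded cyclic modules, with $E(\C) = \C[X]$.

The dual of $(E(V), b)$ is the standard complex of equivariant maps $\Gamma^{n+1} \to V'$, which computes $H^*(\Gamma;V')$. The alternating maps form a subcomplex which is a natural direct summand in each degree. It has the same cohomology, since the ordered and the oriented chains of the simplex with vertex set $\Gamma$ are both projective resolutions of $\C$.

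An alternating map vanishes on tuples with a repeated entry. So it vanishes on degenerate chains, and also on the image of $B$, because $s(h_0,\dots,h_n) = (h_n,h_0,\dots,h_n)$. The alternating complex is therefore a subcomplex of $\cB^*(E(V))$ as well, and we obtain
\[
H^n(\Gamma;V') \to \HC^n(E(V)), \qquad \xi \mapsto \tilde\xi .
\]
For $V = \C$ this is Karoubi's embedding, and $\tilde 1 = \tau$. We write $\phi \cdot \xi$ for $\phi \cdot \tilde\xi$ when $\xi \in H^*(\Gamma)$.

\subsection{Twisted products and the Gauss--Manin connection}

Let $\omega_0$ be an $\R$-valued $2$-cocycle on $\Gamma$ which is \emph{normalized}:
\[
\omega_0(g,e) = \omega_0(e,g) = \omega_0(g,g^{-1}) = 0 .
\]
Its homogeneous form $\omega_0(h_0^{-1}h_1, h_1^{-1}h_2)$ vanishes when two of the $h_j$ coincide. The cocycle identities at $(h_0,h_1,h_0,h_2)$ and $(h_0,h_1,h_2,h_1)$ then show that it is alternating. Hence the image of $[\omega_0]$ in $\HC^2(\C[X])$ is represented by
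\begin{equation}
\label{eq:omega}
\tilde\omega_0(g_0,g_1,g_2) = \omega_0(g_1,g_2).
\end{equation}

For a $\Gamma$-graded algebra $A$, let $A_t$ be the graded space $A$ with the product
\[
a *_t a' = e^{it\omega_0(g,h)} a a' \qquad (a \in A_g,\ a' \in A_h,\ t \in I).
\]
The derivative of this product is $D_t(a,a') = i\omega_0(g,h)\, a *_t a'$.

A \emph{smooth family of chains} is an element of $\prod_n \bigl(C^\infty(I) \otimes \bar C_n(A)\bigr)$. The Gauss--Manin connection acts on such families by $\nabla = \partial_t + \iota_t$. In the conventions of~\cite{Yam}, $\iota_t$ is zero in degrees $n < 2$, and otherwise
\begin{multline}
\label{eq:iota}
\iota_t(a_0,\dots,a_n) = \bigl(D_t(a_{n-1},a_n) *_t a_0, a_1,\dots,a_{n-2}\bigr) \\
- \sum_{0 \le j \le k \le n-2} (-1)^{n(j+1)+k-j} \bigl(1, a_{j+1},\dots,D_t(a_{k+1},a_{k+2}),\dots,a_n,a_0,\dots,a_j\bigr).
\end{multline}
Getzler~\cite{Get} proved that $\nabla$ commutes with the differential $b - B$ of $A_t$, which is what makes it a connection on homology. A family of classes in $(\HP_*(A_t))_{t \in I}$ is \emph{flat} if it is represented by a smooth family of cycles $c_t$ such that $\nabla c_t$ is a boundary for each $t$.

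\section{Stable operations on cyclic cohomology}

By a \emph{cohomology theory} on an abelian category we mean the cohomology of an exact contravariant functor to nonnegatively graded cochain complexes. A \emph{stable operation} of degree $k$ between two theories is a family of natural linear maps $H^n(M) \to G^{n+k}(M)$ which commute with the connecting homomorphisms of short exact sequences. A natural map of complexes, of any degree, which commutes with the differentials induces a stable operation. Composites of stable operations are stable, and so are inverses of bijective ones.

For example, $\phi \mapsto \phi \cdot y$ is a stable operation on graded cyclic modules. Indeed, once a cocycle representing $y \in \HC^k(\C[X])$ is fixed, it is induced by
\[
\cB^*(M) \xrightarrow{\ \otimes y\ } \cB^{*+k}(M \otimes \C[X]) \xleftarrow[\ \simeq\ ]{\ \Sh^*\ } \cB^{*+k}(M \times \C[X]) \xrightarrow{\ \alpha^*\ } \cB^{*+k}(M).
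\]
In the same way, the construction in Section~\ref{sec:group} shows that $\xi \mapsto \tilde\xi$ is a stable operation on the category of $\C[\Gamma]$-modules. So is $\xi \mapsto \xi \cup \eta$ for fixed $\eta \in H^k(\Gamma)$, since it comes from the natural cochain map
\[
(\xi \cup \eta)(h_0,\dots,h_{n+k}) = \xi(h_0,\dots,h_n)\,\eta(h_n,\dots,h_{n+k}).
\]

\begin{prop}[cf.~{\cite[Section~2.2]{Gro}}]
\label{prop:shift}
Let $H^*$ be a cohomology theory and $u \in H^0(U)$. Assume that
\begin{itemize}
\item[(a)] every class in any $H^0(M)$ is the pullback of $u$ by a morphism $M \to U$;
\item[(b)] every object is a quotient of an object $P$ with $H^n(P) = 0$ for all $n > 0$.
\end{itemize}
Then two stable operations $H^* \to G^{*+k}$ which agree on $u$ are equal.
\end{prop}

\begin{proof}
They agree on $H^0$ by (a). Given $M$, choose an exact sequence $0 \to N \to P \to M \to 0$ with $P$ as in (b). For $n > 0$ the connecting map $H^{n-1}(N) \to H^n(M)$ is onto, so agreement in degree $n-1$ implies agreement in degree $n$.
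\end{proof}

For $x \in X_n$, let $P^x$ be the free cyclic module on one generator of degree $n$. Its basis in degree $p$ consists of the symbols $r^k f^*$ of (F1), and we grade it by placing $r^k f^*$ over $r^k f^*(x) \in X_p$. A morphism of graded cyclic modules $P^x \to M$ is the same as an element of $M_x$. Consequently every graded cyclic module is a quotient of a direct sum of modules $P^x$.

\begin{prop}
\label{prop:operations}
Let $T \colon \HC^* \to \HC^{*+k}$ be a stable operation on graded cyclic modules.
\begin{enumerate}
\item We have $T\phi = \phi \cdot T\tau$ for every $M$ and every $\phi \in \HC^*(M)$.
\item If $T\tau = \tilde\eta$ with $\eta \in H^k(\Gamma)$, then $T\tilde\xi = \widetilde{\xi \cup \eta}$ for all $\xi \in H^*(\Gamma)$, and $T^j\phi = \phi \cdot \eta^j$ for all $j \ge 0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Both sides are stable operations in $\phi$, and they agree on $\tau$ by~\eqref{eq:unit}. We check the hypotheses of Proposition~\ref{prop:shift} for $u = \tau$.

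A class in $\HC^0(M)$ is a functional $\phi$ on $M_0$ with $\phi d_0 = \phi d_1$. The cyclic operators $v \colon M_n \to M_0$ correspond to the vertices of the $n$-simplex. Any two vertices are joined by an edge, so $\phi_n = \phi v$ does not depend on $v$. It follows that $\phi_p f = \phi_n$ for every cyclic operator $f \colon M_n \to M_p$. Hence $m \mapsto \phi_n(m)\,x$, for $x \in X_n$ and $m \in M_x$, is a morphism $M \to \C[X]$. It pulls $\tau$ back to $\phi$, which proves (a).

By (F1), the rotations act freely on the basis of $P^x$, with the simplicial operators as orbit representatives. So Connes' complex of $P^x$ is the chain complex of the standard simplicial $n$-simplex. By (F3), $P^x$ has no cyclic cohomology in positive degrees, and the same holds for direct sums of such modules. This proves (b).

(2) On $\C[\Gamma]$-modules, the theory $H^*(\Gamma;V') = \Ext^*_{\C[\Gamma]}(V,\C)$ satisfies (a) with $u = 1 \in H^0(\Gamma)$, because its degree zero part is $\Hom_\Gamma(V,\C)$. It satisfies (b) with $P$ free. As $E$ is exact, $\xi \mapsto T\tilde\xi$ and $\xi \mapsto \widetilde{\xi \cup \eta}$ are stable operations from this theory to $\HC^*(E(V))$. They agree on $1$, so they are equal. By induction $T^j\tau = \widetilde{\eta^j}$, and (1) applied to $T^j$ gives the last assertion.
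\end{proof}

\begin{rmk}
Applying the proposition to cup products themselves, we get $(\phi \cdot y) \cdot y' = \phi \cdot (y \cdot y')$ and $\tilde\xi \cdot \tilde\eta = \widetilde{\xi \cup \eta}$. The second identity is the multiplicativity proved in~\cite[Section~3]{Yam}. In particular, the powers of $[\omega_0]$ below may be formed either in group cohomology or in cyclic cohomology.
\end{rmk}

\section{Monodromy of invariant cocycles}
\label{sec:deform}

\subsection{Deformation of invariant cocycles}

For $x = (g_0,\dots,g_n) \in X_n$, put
\[
w(x) = \sum_{j=1}^n \omega_0(g_0 \cdots g_{j-1}, g_j),
\]
so that $g_0 *_t \cdots *_t g_n = e^{itw(x)}$ in the twisted group algebra. This product is a scalar, hence unchanged by conjugation with $g_n$, which gives $w(rx) = w(x)$. The unit and associativity laws give $w(s_j x) = w(x)$ and $w(x) = w(d_j x) + \omega_0(g_j,g_{j+1})$, with indices modulo $n+1$. These three identities say that
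\[
\Theta_t \colon C(A_t)_e \to C(A)_e, \qquad \Theta_t = e^{itw(x)} \text{ on the component } x,
\]
is an isomorphism of graded cyclic modules.

The deformation of an invariant cyclic cocycle $\phi$ on $A$ is the invariant cocycle $\phi^{(t)} = \phi \circ \Theta_t$ on $A_t$. This is the definition of~\cite[Section~4.2]{Yam}, written out on homogeneous elements. Naturality of the action gives
\begin{equation}
\label{eq:natural}
\phi^{(t)} \cdot \xi = \Theta_t^*(\phi \cdot \xi) \qquad (\xi \in H^*(\Gamma)).
\end{equation}

\subsection{Action of the connection form}

Let $M$ be a graded cyclic module. On $M_x$, for $x = (g_0,\dots,g_n)$, define
\begin{align*}
J &= \omega_0(g_{n-1},g_n)\, d_{n-1} d_n - \sum_{0 \le j \le k \le n-2} (-1)^{n(j+1)+k-j}\, \omega_0(g_{k+1},g_{k+2})\, s\, r^{n-1-j} d_{k+1}, \\
K &= J - w(x),
\end{align*}
with $J = 0$ if $n < 2$. Both operators are natural in $M$, and neither involves $t$. For $M = C(A_t)_e$, formula~\eqref{eq:iota} reads $\iota_t = iJ$. Since $\Theta_t J = J \Theta_t$ by naturality, we have
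\begin{equation}
\label{eq:gauge}
\Theta_t \nabla \Theta_t^{-1} = \partial_t + iK
\end{equation}
on smooth families of normalized chains of $C(A)_e$.

\begin{prop}
\label{prop:K}
For every graded cyclic module $M$, the operator $K$ descends to $\bar M$ and commutes with $b - B$. For every cocycle $\phi \in \cB^n(M)$ and every $k \ge 0$, the cocycle $\phi \circ K^k$ represents $\phi \cdot [\omega_0]^k$.
\end{prop}

\begin{proof}
Consider first $M = C(A)_e$ for a graded algebra $A$. The operators $J = -i\iota_0$ and $w$ preserve degenerate chains. The left side of~\eqref{eq:gauge} commutes with the constant differential $b - B$ of $A$, and so does $\partial_t$. Hence the first assertion holds for $C(A)_e$.

By naturality of $K$ and (F2), the first assertion passes to submodules, direct sums and quotients. To obtain it for all $M$, it is thus enough to embed each $P^x$ in the cyclic module of a graded algebra. For $x = (g_0,\dots,g_n)$, let $F$ be the free algebra on generators $z_0,\dots,z_n$ of degrees $g_0,\dots,g_n$, and send the generator of $P^x$ to $(z_0,\dots,z_n) \in C(F)_e$. For a monotone map $f \colon [p] \to [n]$, the basis element $f^*$ goes to
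\[
\bigl(z_{f(p)+1} \cdots z_n z_0 \cdots z_{f(0)},\ \ z_{f(0)+1} \cdots z_{f(1)},\ \ \dots,\ \ z_{f(p-1)+1} \cdots z_{f(p)}\bigr).
\]
This tensor determines $f$, and applying $r^k$ moves $z_0$ to the entry of index $k$. So distinct basis elements go to distinct tensors of words, and the map is injective.

Now $\phi \mapsto \phi \circ K$ is a natural cochain map $\cB^*(M) \to \cB^{*+2}(M)$, hence a stable operation. The cochain $\tau \circ K$ vanishes in degree $0$, where $K = 0$. In degree $2$ only the first term of $J$ contributes, and
\[
(\tau \circ K)(g_0,g_1,g_2) = \omega_0(g_1,g_2).
\]
By~\eqref{eq:omega} this means $\tau \circ K = \tilde\omega_0$, and Proposition~\ref{prop:operations}(2) gives the second assertion.
\end{proof}

\begin{thm}[{\cite[Theorem~1]{Yam}}]
\label{thm:main}
Let $\omega_0$ be a normalized $\R$-valued $2$-cocycle on $\Gamma$. Assume that $H^*(\Gamma)$ is bounded, or only that $[\omega_0]^N = 0$ for some $N$. Let $A$ be a $\Gamma$-graded algebra, $\phi$ an invariant cyclic cocycle on $A$, and $(c_t)_{t \in I}$ a flat family in $(\HP_*(A_t))_{t \in I}$. Then
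\[
\pairing{\phi^{(t)} \cdot e^{it[\omega_0]}}{c_t} = \sum_{k=0}^{N-1} \frac{(it)^k}{k!} \pairing{\phi^{(t)} \cdot [\omega_0]^k}{c_t}
\]
does not depend on $t$.
\end{thm}

\begin{proof}
Represent $(c_t)$ by a smooth family of cycles with $\nabla c_t$ a boundary. The projection onto $C(A_t)_e$ commutes with $b - B$ and $\nabla$, and it does not change the pairing with invariant classes. We may therefore assume that $c_t$ lies in this summand. Put $u_t = \Theta_t c_t$. By~\eqref{eq:gauge}, $\partial_t u_t + iKu_t$ is a boundary.

Represent the class of $\phi$ by a cocycle in $\cB^*(C(A)_e)$, again denoted by $\phi$. By~\eqref{eq:natural} and Proposition~\ref{prop:K},
\[
f_k(t) := \pairing{\phi^{(t)} \cdot [\omega_0]^k}{c_t} = \phi(K^k u_t).
\]
The cocycle $\phi \circ K^k$ has finitely many components and vanishes on boundaries. So $f_k$ is smooth, and
\begin{equation}
\label{eq:ode}
f_k' = -i f_{k+1}.
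\end{equation}
The derivative of $\sum_{k<N} (it)^k f_k(t)/k!$ therefore telescopes to $-i\,(it)^{N-1} f_N(t)/(N-1)!$. This is zero because $[\omega_0]^N = 0$.
\end{proof}

\begin{cor}
Under the same assumptions, $\pairing{\phi^{(t)}}{c_t} = \pairing{\phi \cdot e^{-it[\omega_0]}}{c_0}$ for all $t \in I$.
\end{cor}

\begin{proof}
By~\eqref{eq:ode}, the $k$-th derivative of $f_0$ is $(-i)^k f_k$. So $f_0$ is a polynomial of degree less than $N$, and the assertion is its Taylor expansion at $0$.
\end{proof}

\begin{rmk}
The nilpotence of $[\omega_0]$ was used only to terminate the exponential series. The relations~\eqref{eq:ode} hold for every group $\Gamma$ and every normalized cocycle $\omega_0$.
\end{rmk}

\end{document}
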